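# Torsion classes of string algebras and clannish algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Demonet classified the torsion classes of gentle algebras by maximal non-crossing sets of strings. We classify all torsion classes, together with their inclusions, for every string algebra over any field and every split clannish algebra in characteristic different from 2. The algebras may be infinite-dimensional and may have relations of any length. Skew-gentle algebras are included, and the classification for all finite-dimensional special biserial algebras follows.

## 1. Introduction

### Previous results

Chan and Demonet [CD] proved that the torsion classes of a possibly infinite-dimensional gentle algebra correspond to maximal non-crossing sets of infinite strings, where each periodic string carries a set of simple $k[t^{\pm1}]$-modules. They deduced the same classification for Brauer graph algebras. Baur and Laking [BL] treated cluster-tilted algebras of type $\widetilde A$ through cosilting modules.

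For the larger classes considered here, the *functorially finite* torsion classes are known. They were described by Eisele, Janssens and Raedschelders [EJR] for string algebras, and by He, Zhou and Zhu [HZZ] for skew-gentle algebras. Geiß [G] described the homomorphisms and the generically $\tau$-regular components for skew-gentle algebras in characteristic different from 2.

For arbitrary finite-dimensional algebras, Angeleri Hügel, Laking and Sentieri [ALS] and Schlegel [S] parametrise all torsion pairs by certain subsets of the Ziegler spectrum. These general theorems do not describe the subsets combinatorially.

### What is new

We define combinatorial objects called *laminates*. They are maximal, possibly infinite, strings decorated with tags or parameters. We also define an explicit directed crossing relation between them.

**Main result** (Theorem 2.3). *Let $\Lambda$ be a string algebra over any field, or a split clannish algebra in characteristic different from 2. The lattice of torsion classes of finite-dimensional nilpotent $\Lambda$-modules is isomorphic to the set of maximal non-crossing sets of laminates, ordered by the direction of crossings.*

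For gentle algebras this is the theorem of [CD], which we do not use. We remove the gentleness condition on the relations, and we allow special loops. Section 7 treats special biserial algebras. To my knowledge, no combinatorial classification of all torsion classes was known for string, special biserial, skew-gentle or clannish algebras in general. Special loops in characteristic 2, and special loops with irreducible quadratic relations, are not treated.

The use of infinite strings with parameters comes from [CD]. The tags are modelled on [FST], and the labels of periodic strings on the Prüfer and adic objects of [BBM]. The proof orients special letters, as in [C1], and Lemma 5.4 is related to Geiß's comparison of real and long h-lines [G]. The main new step is to use the torsion pair itself to remove the tags, after which a one-letter extension argument applies.

## 2. Definitions and the theorem

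### Algebras

Let $Q$ be a finite quiver in which some loops are declared *special*. The other arrows are *ordinary*. Paths compose from left to right. Let $\mathcal R$ be a set of paths of length at least 2, none of which begins or ends with a special loop or contains the square of one. Assume:

* at most two arrows start, and at most two end, at each vertex;
* for each ordinary arrow $\alpha$, there is at most one arrow $\beta$ with $\alpha\beta$ a path outside $\mathcal R$, and at most one with $\beta\alpha$ a path outside $\mathcal R$.

A vertex with two special loops would be a connected component on its own, and we exclude this degenerate case. If there is a special loop, assume $\operatorname{char}k\ne2$. Put
$$\Lambda=kQ/\langle\mathcal R,\ s^2-e_v\ \ (s\text{ a special loop at }v)\rangle .$$

Without special loops, these are the string algebras. A quadratic relation with two distinct roots in $k$ becomes $s^2=e_v$ after an affine substitution. This substitution preserves $\langle\mathcal R\rangle$, because $\alpha\beta\in\mathcal R$ whenever $\alpha s\beta$ is a path with $\alpha,\beta$ ordinary. So we obtain the split clannish algebras, including the skew-gentle ones.

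Let $\operatorname{mod}\Lambda$ consist of the finite-dimensional right modules killed by a power of the ideal generated by the ordinary arrows. If $\Lambda$ is finite-dimensional, these are all finite-dimensional modules.

### Strings

The *letters* are the ordinary arrows, their formal inverses, and the special loops $s=s^{-1}$. Their *heights* are $1$, $-1$ and $0$ respectively.

Give each vertex two *sides*, exchanged by $x\mapsto\bar x$. As in [BC, §2.4], assign to each letter $l$ a side $\sigma(l)$ of its starting vertex, so that distinct letters with the same side have the form $\alpha^{-1},\beta$ with $\alpha\beta\in\mathcal R$.

A *string* $w$ has as its domain a nonempty open interval with endpoints in $\mathbb Z\cup\{\pm\infty\}$. The points of $\mathbb Z+\frac12$ in the domain are its *positions*. Its *sites* are the integers in the domain (*inner sites*) and the finite endpoints (*ends*). The string consists of a side $x_i$ at each position and a letter $w_j$ at each inner site, with
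$$\sigma(w_j)=x_{j-1/2},\qquad \sigma(w_j^{-1})=\bar x_{j+1/2},$$
such that no element of $\mathcal R$, nor its inverse, occurs as a subword. Write $h(j)$ for the height of $w_j$.

A site $j$ is *special* if the side facing it, $x_{j-1/2}$ or $\bar x_{j+1/2}$, is the side of a special loop. Two special sites are never adjacent.

Two strings *agree* on an interval if it lies in both domains and their sides and letters coincide there. We often use the following fact. If two strings agree on an interval with endpoint $j$, then $j$ is special for both or for neither. If moreover $j$ is inner for both, with the same height, then they agree one step further.

The isometries $t\mapsto n\pm t$, $n\in\mathbb Z$, act on strings. Reflections invert letters, exchange sides and negate heights. **Whenever we compare two strings, either may first be moved by an isometry, together with its decorations.**

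We use two kinds of strings. Neither is allowed to have a special end.

* A *module string* is finite, or is periodic with letters of both heights $\pm1$. We put $h=0$ at its ends.
* A *long string* carries a height $h=\pm1$ at each end, and cannot be prolonged at that end by a letter of that height. It may have zero, one or two ends. It is *null* unless $h$ takes both values $\pm1$.

Let $H_w$ be the group of isometries preserving $w$ and its heights. It acts freely on positions. A reflection in $H_w$ has the form $\rho_c:t\mapsto2c-t$ for a special site $c$, called a *centre*. The group $H_w$ is trivial, of order 2, infinite cyclic, or infinite dihedral. In the last case, consecutive centres alternate between two orbits.

If $w$ has a centre, a *tagging* is a character $\chi:H_w\to\{\pm1\}$. It amounts to a free choice of a *tag* $\chi(c):=\chi(\rho_c)$ on each orbit of centres. For a representation $V$ of $H_w$, let $\bar V$ be its twist by the character that is $-1$ exactly on reflections. All representations are finite-dimensional.

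**Lemma 2.1.** *Let $H_w$ be infinite. Its indecomposable representations are uniserial, with composition factors $S,\bar S,S,\dots$, and there is one for each simple top $S$ and each length. The simples with $S\not\cong\bar S$ are exactly the taggings, and other simples exist. An indecomposable on which some reflection acts as a scalar is a tagging.*

*Proof.* The cyclic case is clear. Let $H_w=\langle\rho,t\rangle$, where $\rho$ is any reflection and $\rho t\rho=t^{-1}$. Since $t+t^{-1}$ is central, one of $1\pm t$ is invertible on a given indecomposable. After twisting by a character we may assume that $1+t$ is.

The operator $N=(1-t)(1+t)^{-1}$ exchanges the two eigenspaces of $\rho$. This identifies such representations with the representations of the oriented 2-cycle on which $1+N$ is invertible. The twist $V\mapsto\bar V$ exchanges the two vertices. On an indecomposable, $N$ is nilpotent or invertible. The nilpotent indecomposables are uniserial with alternating one-dimensional factors. The others are classified by the operator $N^2$ on one eigenspace, and $N$ gives an isomorphism $V\cong\bar V$. The case $N^2=-1$ gives a simple of this kind. Finally, if $\rho$ is scalar then $N=0$. ∎

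### Modules

For a module string $w$, let $M(w)$ have a basis $(m_i)$ indexed by the positions. An arrow $\alpha$, ordinary or special, sends $m_{j-1/2}$ to $m_{j+1/2}$ if $w_j=\alpha$, and sends $m_{j+1/2}$ to $m_{j-1/2}$ if $w_j=\alpha^{-1}$. It kills the other basis vectors. The group $H_w$ acts on $M(w)$ by module automorphisms. Define the module of coinvariants
$$M(w,V)=(V\otimes_kM(w))_{H_w}.$$

We use the following classification, due to Butler–Ringel [BR] and Crawley-Boevey [C1], in the generality of [BC, Main Theorem].

> The indecomposables of $\operatorname{mod}\Lambda$ are the modules $M(w,V)$, with $w$ a module string and $V$ an indecomposable representation of $H_w$. The pair $(w,V)$ is unique up to isometry and isomorphism.

In [BC] the special letters are given orientations. These are immaterial here since $s=s^{-1}$, and the parameter rings of [BC] become $kH_w$. The periodic strings that we omitted give the non-nilpotent modules.

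### Laminates and crossings

**Definition 2.2.** A *laminate* is a non-null long string $\gamma$ with a label, considered up to isometry. The label is one of the following:

1. the empty label, if $H_\gamma$ is trivial;
2. a tagging $\chi$, if $\gamma$ has a centre;
3. a symbol $S^+$ or $S^-$, if $\gamma$ is periodic, where $S$ is a simple representation of $H_\gamma$ up to isomorphism.

A periodic string with centres admits labels of both kinds 2 and 3.

An *object* is a laminate or an indecomposable $M(w,V)$. It has two sets of representations attached to it.

| Object | Out | In |
|---|---|---|
| $M(w,V)$ | $V$ | $V$ |
| $(\gamma,\chi)$ | $\chi$ | $\bar\chi$ |
| $(\gamma,S^+)$ | all uniserials with top $S$ | none |
| $(\gamma,S^-)$ | none | all uniserials with socle $S$ |

These sets are not needed for the empty label. The objects $M(w,\chi)$ and $(\gamma,\chi)$, with $\chi$ a tagging, are called *tagged*. The table gives them an *out-tag* and an *in-tag* at each centre.

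Let $a<b$ be non-special sites of a string. The interval $(a,b)$ is *top* if $h(a)\le0\le h(b)$, and *bottom* if $h(a)\ge0\ge h(b)$. A *crossing from $w$ to $w'$* is an interval on which they agree and which is top in $w$ and bottom in $w'$. It is a maximal interval of agreement. Hence a common centre inside a crossing must be its midpoint.

A crossing from the string of an object $A$ to that of an object $B$ is *void* if both objects are tagged, the midpoint is a centre of both, and the out-tag of $A$ there is opposite to the in-tag of $B$. Write $A\rightsquigarrow B$ if either

* there is a non-void crossing from $A$ to $B$; or
* $A$ and $B$ have the same periodic string $w$, and $\operatorname{Hom}_{H_w}(U,U')\ne0$ for some $U\in\operatorname{Out}A$ and $U'\in\operatorname{In}B$.

For two laminates this is explicit. A crossing is void exactly when its midpoint is a common centre at which the two labels have equal tags. By Lemma 2.1, the second clause holds exactly for the pairs of labels
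$$(S^+,S^-),\quad(S^+,\bar S^-),\quad(\chi,\chi^-),\quad(\bar\chi^+,\chi),\quad(\chi,\bar\chi).$$

A set $\mathcal S$ of laminates is *non-crossing* if $\ell\not\rightsquigarrow\ell'$ for all $\ell,\ell'\in\mathcal S$, including $\ell=\ell'$.

**Theorem 2.3.** *For a set $\mathcal S$ of laminates, put*
$$\mathcal T(\mathcal S)=\operatorname{add}\{X: X\not\rightsquigarrow\ell\ \ \forall\ell\in\mathcal S\},\qquad \mathcal F(\mathcal S)=\operatorname{add}\{Y:\ell\not\rightsquigarrow Y\ \ \forall\ell\in\mathcal S\},$$
*where $X$ and $Y$ range over indecomposables. Then $\mathcal S\mapsto(\mathcal T(\mathcal S),\mathcal F(\mathcal S))$ is a bijection from maximal non-crossing sets of laminates to torsion pairs in $\operatorname{mod}\Lambda$.*

*For two such sets, $\mathcal T(\mathcal S)\subseteq\mathcal T(\mathcal S')$ if and only if $\ell\not\rightsquigarrow\ell'$ for all $\ell\in\mathcal S$ and $\ell'\in\mathcal S'$.*

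## 3. Reduction to an existence statement

The first lemma uses the graph-map argument of Crawley-Boevey [C2] and Krause [K]. See [G] for the skew-gentle case.

**Lemma 3.1.** *For indecomposables $X,Y$, we have $\operatorname{Hom}_\Lambda(X,Y)\ne0$ if and only if $X\rightsquigarrow Y$.*

*Proof.* Let $X=M(w,V)$ and $Y=M(w',V')$. The group $H_{w'}$ acts freely on positions with finitely many orbits. So $Y$ is identified with the space of equivariant functions from positions to $V'$. A linear map $X\to Y$ is therefore a family $f_{i,i'}\in\operatorname{Hom}_k(V,V')$ with
$$f_{gi,g'i'}=g'f_{i,i'}g^{-1}\qquad(g\in H_w,\ g'\in H_{w'}).$$
Each arrow $\alpha$ acts on positions as a partial injection. The map is $\Lambda$-linear exactly when $f_{i,i'}=0$ for positions at different vertices, and
$$f_{i\alpha,i'}=f_{i,i'\alpha^{-1}}$$
for all $i,i',\alpha$. Undefined terms are read as zero.

Given $i,i'$ at the same vertex, move $w'$ so that $i'=i$ and the sides coincide. The equations say that $f$ is constant along the maximal interval of agreement containing $i$. Finite endpoints of this interval are non-special. The constant is forced to vanish at a right endpoint $b$ exactly when $h(b)=-1$ or $h'(b)=1$. It is forced to vanish at a left endpoint $a$ exactly when $h(a)=1$ or $h'(a)=-1$.

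So the surviving finite intervals are the crossings. An infinite interval occurs only when $w=w'$ is periodic, and it is then the whole line.

The group $H_w\times H_{w'}$ permutes these intervals of pairs of positions. Each orbit contributes a direct summand $\operatorname{Hom}_K(V,V')$, where $K$ is the group of common symmetries preserving the interval. For the whole line, $K=H_w$. For a crossing, $K$ is trivial unless the midpoint $c$ is a common centre, in which case $K=\langle\rho_c\rangle$. The summand then vanishes exactly when $\rho_c$ acts on $V$ and $V'$ by opposite scalars. By Lemma 2.1, this means that the crossing is void. ∎

**Lemma 3.2.** *Each laminate $\ell$ has sets $\operatorname{Top}\ell$ and $\operatorname{Bot}\ell$ of indecomposables such that, for every object $B$,*
$$\ell\rightsquigarrow B\iff X\rightsquigarrow B\text{ for some }X\in\operatorname{Top}\ell,$$
$$B\rightsquigarrow\ell\iff B\rightsquigarrow Y\text{ for some }Y\in\operatorname{Bot}\ell.$$

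*Proof.* Let $\gamma$ be the string of $\ell$. We define $\operatorname{Top}\ell$. The set $\operatorname{Bot}\ell$ is defined in the same way, using bottom intervals and In in place of top intervals and Out. Note that if $u$ is the restriction of $\gamma$ to a top interval, then every top interval of the module string $u$ is top in $\gamma$.

*Tagged and periodic.* For $\ell=(\gamma,\chi)$, take $\{M(\gamma,\chi)\}$. The claim is immediate.

*Untagged.* Take all indecomposables $M(u,V)$ with $u$ the restriction of $\gamma$ to a top interval. If $\gamma$ is periodic, add all $M(\gamma,U)$ with $U\in\operatorname{Out}\ell$. A crossing from any of these is a non-void crossing from $\ell$. Conversely, a crossing from $\ell$ is a crossing from the corresponding $M(u,V)$, and $V$ can be chosen to make it non-void. The periodic clause is accounted for by the $M(\gamma,U)$.

*Tagged with a single centre.* Place the centre at $0$. Take $M(u,\chi)$ for the top intervals $(-r,r)$, and all $M(u,V)$ for the top intervals not containing $0$. A non-void crossing from one of these is non-void from $\ell$.

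Conversely, let $(a,b)$ be a non-void crossing from $\ell$. If it does not contain $0$, argue as in the untagged case. Otherwise put $r=\max(-a,b)$. By symmetry $(-r,r)$ is top, and $(a,b)$ is a non-void crossing from the corresponding $M(u,\chi)$. ∎

Given a torsion pair $(\mathcal T,\mathcal F)$, call a laminate $\ell$ *good* if $X\not\rightsquigarrow\ell$ and $\ell\not\rightsquigarrow Y$ for all indecomposables $X\in\mathcal T$ and $Y\in\mathcal F$. By the two lemmas, this means that $\operatorname{Top}\ell\subseteq\mathcal T$ and $\operatorname{Bot}\ell\subseteq\mathcal F$.

**Proposition 3.3.** *For each indecomposable $Z\in\mathcal T$ there is a good laminate $\ell$ with $\ell\rightsquigarrow Z$. For each indecomposable $Z\in\mathcal F$ there is a good laminate $\ell$ with $Z\rightsquigarrow\ell$.*

The second assertion is the first one for $\Lambda^{\mathrm{op}}$. Indeed, duality negates heights and replaces $V$ by $V^*$. It reverses $\rightsquigarrow$ if labels are transformed by $\chi\mapsto\bar\chi$ and $S^\pm\mapsto(S^*)^\mp$. The first assertion is proved in Sections 4–6.

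*Proof of Theorem 2.3 from Proposition 3.3.* By Lemmas 3.1 and 3.2,
$$\ell\rightsquigarrow\ell'\iff\operatorname{Hom}(\operatorname{Top}\ell,\operatorname{Bot}\ell')\ne0.\tag{1}$$
Let $\mathcal G$ be the set of good laminates for $(\mathcal T,\mathcal F)$. It is non-crossing by (1).

Let $(\mathcal T',\mathcal F')$ be the torsion pair generated by $\operatorname{Top}\mathcal G$, so that $\mathcal T'\subseteq\mathcal T$. The proposition gives $\mathcal T\cap\mathcal F'=0$, hence $\mathcal T'=\mathcal T$. Dually, $\operatorname{Bot}\mathcal G$ cogenerates $\mathcal F$. Thus
$$\mathcal T={}^\perp\operatorname{Bot}\mathcal G=\mathcal T(\mathcal G),\qquad\mathcal F=(\operatorname{Top}\mathcal G)^\perp=\mathcal F(\mathcal G).$$
If $\mathcal G\cup\{\ell\}$ is non-crossing, these equalities and (1) show that $\ell$ is good. So $\mathcal G$ is maximal.

Conversely, by (1), every member of a non-crossing set $\mathcal S$ is good for the torsion pair generated by $\operatorname{Top}\mathcal S$. If $\mathcal S$ is maximal, it is therefore the set of all good laminates for that pair. This proves the bijection.

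Finally, $\mathcal T(\mathcal S)\subseteq\mathcal T(\mathcal S')$ holds exactly when $\operatorname{Top}\mathcal S\subseteq{}^\perp\operatorname{Bot}\mathcal S'$. Now apply (1). ∎

## 4. An extension lemma without tags

In Sections 4 and 5, fix any set of special loops and call them *marked*. A special site is marked if its loop is.

A *track* is a string, possibly with special ends, together with a function $d$ from its sites to $\{-1,0,1\}$. We require that $d=h$ at inner non-special sites, and that $d$ vanishes only at marked ends. Reflections negate $d$.

A track $x$ *cuts* a track $y$ *at* $(i,j)$, for sites $i<j$, if their strings agree on $(i,j)$ and
$$d_x(i)<d_y(i),\qquad d_x=d_y\ne0\text{ on the sites of }(i,j),\qquad d_x(j)>d_y(j).\tag{2}$$

An end of a track is *complete* if $d=0$ there, or if it is non-special and the string cannot be prolonged there by a letter of height $d$. A track is complete if all its ends are. At an incomplete end we can add a letter and keep the value of $d$. For special ends, this holds because no relation begins or ends with a special loop.

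**Lemma 4.1.** *Let $\mathcal X_0,\mathcal Y_0$ be sets of tracks such that no member of $\mathcal X_0$ cuts a member of $\mathcal Y_0$. Suppose that a member of $\mathcal X_0$ cuts a track $z$. Then $z$ is cut by a complete track which does not cut itself, cuts no member of $\mathcal Y_0$, and is cut by no member of $\mathcal X_0$.*

*Proof.* Let $\mathcal X\supseteq\mathcal X_0$ consist of all tracks cutting no member of $\mathcal Y_0$. Let $\mathcal Y\supseteq\mathcal Y_0$ consist of all tracks cut by no member of $\mathcal X$. It suffices to find a complete track in $\mathcal X\cap\mathcal Y$ that cuts $z$.

*Initial track.* Choose $x\in\mathcal X$ cutting $z$ at some $(a,b)$, with $b-a$ minimal and then with $d_x(b)-d_x(a)$ maximal. Restrict $x$ to $(a,b)$, keeping the values at $a$ and $b$. It remains in $\mathcal X$. A member of $\mathcal X$ cutting $x$ would cut $z$ at the same interval, contradicting one of the two choices. Hence $x\in\mathcal X\cap\mathcal Y$.

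*Extension.* Let $x\in\mathcal X\cap\mathcal Y$ have an incomplete end, say on the right. Add a letter and let $n$ be the new end. For each value $t$ permitted at $n$, let $x_t$ be the resulting track. Any cut involving $x_t$ that does not already involve $x$ has right endpoint $n$. In particular $x_{-1}\in\mathcal X$. Choose $t$ maximal with $x_t\in\mathcal X$.

Suppose that $x'\in\mathcal X$ cuts $x_t$, necessarily at some $(a',n)$. Then $t'=d_{x'}(n)>t$ is a permitted value. So $x_{t'}$ cuts some $y\in\mathcal Y_0$ at some $(a,n)$. At $m=\max(a,a')$ we have
$$d_{x'}(m)\le d_x(m)\le d_y(m),$$
and at least one inequality is strict. Also $d_{x'}(n)>d_y(n)$. Thus $x'$ cuts $y$ at $(m,n)$, a contradiction. So $x_t\in\mathcal X\cap\mathcal Y$.

*Limit.* Extend alternately on the two sides whenever the end in question is incomplete. Complete ends remain complete, so the union is a complete track. It cuts $z$. It lies in $\mathcal X\cap\mathcal Y$ because each cut involves only finitely many sites. ∎

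## 5. Comparing cuts with crossings

A module string will now be regarded either as a *source* or as a *target*. For a source, a target or a long string, define $\eta:\mathbb Z\to\mathbb Q$ as follows. At inner sites, $\eta=h$. At and beyond an end, $\eta$ is constant, with the following value.

| | left end | right end |
|---|---|---|
| source | $-\frac12$ | $\frac12$ |
| target | $\frac12$ | $-\frac12$ |
| long string | height of the end | height of the end |

Define sequences
$$L_j=(-\eta(j-n))_{n\ge1},\qquad R_j=(\eta(j+n))_{n\ge1},$$
and order them lexicographically. If $j$ is a centre, then $L_j=R_j$.

**Lemma 5.1.** *Let $j$ be a special site that is not a centre. Let $(j-r,j+r)$ be the maximal interval around $j$ on which the string agrees with its reflection in $j$. Then $r$ is finite, the sites $j\pm r$ are non-special, and $L_j,R_j$ first differ in their $r$-th terms.*

*Proof.* The first two claims are clear. Suppose that $\eta(j+r)=-\eta(j-r)$. If both sites are inner, the interval is not maximal. If both are ends, then $j$ is a centre.

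If exactly one is an end, the string is long. Prolonging it by the mirror image of the letter at the other site must create a relation. This relation cannot pass through $j$, since $j-1$ and $j+1$ have opposite heights. So its mirror image already occurs in the string, a contradiction. ∎

A *drawing* of a source, a target or a long string is a function $d$ from its sites to $\{-1,0,1\}$ such that:

* $d=\operatorname{sign}\eta$ at non-special sites;
* if $d(c)=0$, then $c$ is a marked centre and $d(2c-j)=-d(j)$ for all sites $j$.

Cuts between drawings are defined by (2). Splitting a drawing at its zeros gives tracks, which we call its *pieces*. One drawing cuts another exactly when a piece of the first cuts a piece of the second.

Conversely, a complete track *unfolds* to a drawing of a long string: reflect it repeatedly in the ends where $d=0$, inserting the special letter at each such site. No relation is created, because the two neighbours of such a site have opposite heights. All pieces of the result are copies of the track.

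A drawing is *taut* if, at each special site $j$ that is not a centre, $d(j)=1$ when $R_j>L_j$ and $d(j)=-1$ when $R_j<L_j$. At every special site of a taut drawing,
$$d(j)\ge0\Rightarrow R_j\ge L_j,\qquad d(j)\le0\Rightarrow R_j\le L_j.\tag{3}$$

**Lemma 5.2.** *Let $d,d'$ be drawings of strings that agree on $(a,b)$, with $d(a)<d'(a)$ and $d(b)>d'(b)$. Then $d$ cuts $d'$, or they have a common zero in $(a,b)$.*

*In particular, given a crossing from a source or long string to a target or long string, either $d$ cuts $d'$ or the midpoint is a common zero.*

*Proof.* Let $j$ be the first site after $a$ with $d(j)>d'(j)$. Let $i$ be the last site before $j$ with $d(i)<d'(i)$. If there is no common zero, this gives a cut at $(i,j)$. For the last claim, a common zero is a common centre. ∎

**Lemma 5.3.** *A drawing $d$ of a long string which does not cut itself is taut.*

*Proof.* Otherwise, after a reflection if necessary, some special site $j$ that is not a centre has $d(j)=1$ and $R_j<L_j$. Let $d^*$ be the reflection of $d$ in $j$, and take $r$ from Lemma 5.1. Then
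$$d^*(j)<d(j),\qquad d^*(j+r)>d(j+r).$$
A common zero in the maximal interval of agreement $(j-r,j+r)$ would have to be its midpoint $j$. So $d^*$ cuts $d$ by Lemma 5.2, a contradiction. ∎

**Lemma 5.4.** *Let $d$ be a taut drawing of a source or long string $w$, and let $d'$ be a taut drawing of a target $w'$. If $d$ cuts $d'$ at $(i,j)$, then one of the following holds.*

1. *There is a crossing from $w$ to $w'$ whose midpoint lies in $[i,j]$. In particular, the midpoint is not a common zero.*
2. *The strings $w=w'$ are periodic, and $i,j$ are centres.*

*Proof.* Let $a\le i$ be the greatest integer, and $b\ge j$ the least integer, at which $\eta\ne\eta'$. Take them to be infinite if there is none. Put
$$p=\operatorname{sign}(\eta'(a)-\eta(a)),\qquad q=\operatorname{sign}(\eta(b)-\eta'(b)),$$
with value $0$ at an infinite endpoint. For $a<m<b$, the sign $p$ compares $L_m$ with $L'_m$, and their first difference is in term $m-a$. Likewise $q$ compares $R_m$ with $R'_m$, and their first difference is in term $b-m$.

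If $i$ is non-special, then $a=i$ and $p=1$. If $i$ is special, then $a<i$, and (3) gives
$$R_i\le L_i,\qquad L'_i\le R'_i.\tag{4}$$
In either case $q\le p$. Similarly, if $j$ is non-special then $b=j$ and $q=1$. If $j$ is special, then
$$L_j\le R_j,\qquad R'_j\le L'_j.\tag{5}$$
In either case $p\le q$. Hence $p=q$.

We use an elementary fact: if sequences satisfy $A\le B<C\le D$, then $A,D$ first differ no later than $B,C$ do.

*Case $p=q=-1$.* Both $i$ and $j$ are special. We have $R_i\le L_i<L'_i\le R'_i$, so $b-i\le i-a$. We also have $L_j\le R_j<R'_j\le L'_j$, so $j-a\le b-j$. Thus $2j\le a+b\le2i$, which is impossible.

*Case $p=q=0$.* Both $i$ and $j$ are special, and $\eta=\eta'$. The table of end values shows that $w'$ has no ends, so it is periodic. Then $\eta$ is not eventually constant in either direction, so $w$ has no ends and $w=w'$. By (4), (5) and Lemma 5.1, $i$ and $j$ are centres.

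*Case $p=q=1$.* If $i$ is special, then $L'_i\le R'_i<R_i\le L_i$, so $i-a\le b-i$. This inequality also holds if $i=a$. Symmetrically, $b-j\le j-a$. So the midpoint of $(a,b)$ lies in $[i,j]$.

It remains to show that the strings agree on $(a,b)$. Let $(a_0,b_0)\subseteq(a,b)$ be their maximal interval of agreement containing $(i,j)$, and suppose that $b_0<b$. Then $\eta(b_0)=\eta'(b_0)$. This forces $w$ to be long with an end at $b_0$, while $w'$ has a letter of the same height there.

Adding this letter to $w$ creates a relation. The relation does not occur in $w'$, so it involves the non-special site $a_0$. Hence $a_0$ is inner in $w$, and $\eta(a_0)=\eta(b_0)=\pm1$. Maximality of the interval then gives $a_0=a$. Since $\eta$ is constant beyond $b_0$, we obtain $\eta(a)=\eta(b)=\pm1$. This contradicts $p=q=1$.

Thus $b_0=b$, and symmetrically $a_0=a$. The sites $a,b$ are non-special, and $p=q=1$ says that $(a,b)$ is a crossing. ∎

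## 6. Proof of Proposition 3.3

Fix a torsion pair $(\mathcal T,\mathcal F)$. In this section, $X,X'$ denote indecomposables in $\mathcal T$, with their strings regarded as sources. Likewise $Y,Y'$ denote indecomposables in $\mathcal F$, with their strings regarded as targets. By Lemma 3.1, every crossing from an $X$ to a $Y$ is void.

### Choosing the marked loops

Suppose that the strings of $X$ and $Y$ have a common centre $c$ carrying the same loop $s$. Then $R_c(X)>R_c(Y)$ exactly when there is a crossing from $X$ to $Y$ with midpoint $c$. Equality holds exactly when the strings are equal and periodic.

Call such a pair an *$\varepsilon$-witness for $s$* if $R_c(X)\ge R_c(Y)$ and both modules are tagged, with respective tags $\varepsilon$ and $-\varepsilon$ at $c$.

**Mark $s$ if it has witnesses for exactly one sign.** Write $\varepsilon(c)$ for this sign at any site $c$ carrying $s$.

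**Lemma 6.1.**

1. *The midpoint $c$ of a crossing from $X$ to $Y$ is a marked centre of both. Their tags there are $\varepsilon(c)$ and $-\varepsilon(c)$ respectively.*
2. *Let $X=M(w,\chi)$ and $Y=M(w,\psi)$ be tagged, where $w$ is periodic and has a marked centre. Then $\chi(c)=\varepsilon(c)=-\psi(c)$ at some marked centre $c$.*

*Proof.* Suppose that $(X,Y)$ and $(X',Y')$ are witnesses of opposite signs for one loop, placed at the same centre $c$. Then $X,Y'$ have equal tags at $c$, and so do $X',Y$. Neither of these pairs can have a crossing with midpoint $c$. Hence
$$R_c(Y)\le R_c(X)\le R_c(Y')\le R_c(X')\le R_c(Y).$$
So all four modules have the same periodic string.

(1) The crossing is void, so it gives a witness with strict inequality. By the observation above, there is no witness of the opposite sign.

(2) Since $X\not\cong Y$, the tags differ at some centre $c$. Thus $(X,Y)$ is a witness at $c$, and we are done if $c$ is marked.

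Otherwise there is a witness $(X',Y')$ of the opposite sign at $c$, and both its modules have string $w$. The next centre $c'$ must be marked. The non-isomorphic modules $X,Y'$ have equal tags at $c$, hence opposite tags at $c'$. They form a witness there, so $\chi(c')=\varepsilon(c')$. The same argument for $X',Y$ gives $\psi(c')=-\varepsilon(c')$. ∎

### Drawing the modules

A drawing of a periodic string with centres is *standard* if its values at consecutive centres repeat one of the following patterns, up to shift and sign:
$$\mathrm A=(0,0,0,0),\quad\mathrm B=(0,1,0,-1),\quad\mathrm C=(1,-1,1,-1),\quad\mathrm D=(1,1,1,1).$$

**Lemma 6.2.** *Let $d,d'$ be standard drawings of the same string.*

1. *If $d$ cuts $d'$ at a pair of centres, then neither has type $\mathrm D$, and they have no common zero.*
2. *Suppose that neither has type $\mathrm D$, that they have no common zero, and that at least one has a zero. Then each cuts the other.*

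*Proof.* (1) Type D is incompatible with one of the strict inequalities in (2). A common zero would recur at every second centre, but the closed interval of a cut contains no common zero.

(2) Up to shift, sign and order, the pair of patterns is one of
$$(\mathrm A,\mathrm C),\qquad(\mathrm B,\pm\mathrm C),\qquad(\mathrm B,\pm(1,0,-1,0)).$$
In each case $d-d'$ takes both signs periodically. Apply Lemma 5.2. ∎

For each indecomposable $Z=M(w,V)$, choose a taut drawing $\hat Z$ of $w$ as a source and a taut drawing $\check Z$ of $w$ as a target, as follows.

* The zeros of $\hat Z$ are the marked centres $c$ at which $Z$ has tag $\varepsilon(c)$. The zeros of $\check Z$ are those at which $Z$ has tag $-\varepsilon(c)$. If $Z$ is untagged, there are no zeros.
* If $w$ is finite and its centre is not a zero, give the centre either value $\pm1$.
* If $w$ is periodic with centres, both drawings are standard. A drawing without zeros has type C if $Z$ is tagged and $w$ has a marked centre. Otherwise it has type D.

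These are drawings. The required antisymmetry about a zero holds at centres by the patterns, and at other special sites by tautness.

**Lemma 6.3.** *No $\hat X$ cuts a $\check Y$.*

*Proof.* Apply Lemma 5.4 to a cut. Its first alternative contradicts Lemma 6.1(1). In the second, Lemma 6.2(1) shows that $X,Y$ are tagged, that their string has a marked centre, and that the drawings have no common zero. This contradicts Lemma 6.1(2). ∎

### Recovering labels

Call a non-null periodic string $\gamma$ *free* if there is no crossing, void or not, from any $X$ to $\gamma$ or from $\gamma$ to any $Y$.

**Lemma 6.4.** *Let $\gamma$ be free. Then it carries a good untagged laminate. Moreover, for each indecomposable $Z=M(\gamma,V)\in\mathcal T$, it carries a good laminate $\ell$ with $\ell\rightsquigarrow Z$.*

*Proof.* Put
$$\mathcal T_\gamma=\{U:M(\gamma,U)\in\mathcal T\},\qquad\mathcal F_\gamma=\{U:M(\gamma,U)\in\mathcal F\}.$$
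By freeness and Lemma 3.1, $\mathcal T_\gamma={}^\perp\mathcal F_\gamma$ and $\mathcal F_\gamma=\mathcal T_\gamma^\perp$. So they form a torsion pair of representations of $H_\gamma$. A laminate on $\gamma$ is good exactly when $\operatorname{Out}\subseteq\mathcal T_\gamma$ and $\operatorname{In}\subseteq\mathcal F_\gamma$.

Take a simple $S\cong\bar S$. It lies in one of the two classes, so $S^+$ or $S^-$ is a good label by Lemma 2.1.

For the second claim, let $S\in\mathcal T_\gamma$ be the top of $V$. If $\bar S\in\mathcal T_\gamma$, use the label $S^+$. Otherwise $\bar S\in\mathcal F_\gamma$, so $S$ is a tagging, and we use the label $S$. ∎

**Lemma 6.5.** *Let $d$ be a drawing of a non-null long string $\gamma$. Suppose that $d$ cuts no $\check Y$ and is cut by no $\hat X$, and that $\gamma$ is not a free periodic string.*

1. *If $\gamma$ is periodic, then it has centres and $d$ is standard of type $\mathrm A$ or $\mathrm B$.*
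2. *If $H_\gamma$ is trivial, then $\gamma$ is a good laminate. Otherwise, $(\gamma,\chi)$ is good for every tagging satisfying $\chi(c)=\varepsilon(c)$ at all zeros $c$ of $d$.*

*Proof.* By Lemma 5.2, the midpoint of any crossing from an $X$ to $\gamma$ is a common zero of $\hat X$ and $d$. The analogous statement holds for crossings from $\gamma$ to a $Y$.

(1) Such a crossing exists, because $\gamma$ is not free. Its images under $H_\gamma$ are crossings too, so $d$ vanishes on a whole orbit of centres. Antisymmetry about these zeros gives type A or B.

(2) By the first paragraph, there are no such crossings if $H_\gamma$ is trivial, and otherwise they are all void for $(\gamma,\chi)$. It remains to exclude the periodic clause in the definition of $\rightsquigarrow$.

Suppose that $M(\gamma,V)\in\mathcal T$ and $\operatorname{Hom}(V,\bar\chi)\ne0$. Then its quotient $X=M(\gamma,\bar\chi)$ lies in $\mathcal T$. The drawing $\hat X$ has no zero in common with $d$. It is not of type D, since $\gamma$ has a marked centre. By Lemma 6.2(2) it cuts $d$, a contradiction.

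Similarly, suppose that $M(\gamma,V)\in\mathcal F$ and $\operatorname{Hom}(\chi,V)\ne0$. Then its submodule $Y=M(\gamma,\chi)$ lies in $\mathcal F$, and $d$ cuts $\check Y$. This is again a contradiction. ∎

### End of the proof

Let $Z=M(w,V)\in\mathcal T$ be indecomposable. By Lemma 6.4 we may assume that $w$ is not a free periodic string.

*Step 1: some $\hat X$ cuts $\check Z$.* By construction, $\hat Z$ and $\check Z$ have no common zero.

* If $w$ is finite, its whole domain is a crossing from $w$ to itself. So $\hat Z$ cuts $\check Z$ by Lemma 5.2.
* If $w$ is periodic with a marked centre and $Z$ is tagged, then $\hat Z$ cuts $\check Z$ by Lemma 6.2(2).
* In the remaining case, $\check Z$ has no zeros, and Lemma 6.1(1) excludes crossings from $w$ to any $Y$. Since $w$ is not free, there is a crossing from some $X$ to $w$. Then $\hat X$ cuts $\check Z$ by Lemma 5.2.

*Step 2: constructing a long string.* Let $\mathcal X_0$ consist of the pieces of all $\hat X$, and $\mathcal Y_0$ of the pieces of all $\check Y$. By Lemma 6.3 and Step 1, Lemma 4.1 applies to a piece of $\check Z$. Unfold the resulting complete track.

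We obtain a drawing $d$ of a long string $\gamma$ which cuts $\check Z$, cuts no $\check Y$, and is cut by no $\hat X$. It does not cut itself, so it is taut by Lemma 5.3.

*Step 3: choosing a label.* Apply Lemma 5.4 to $d$ and $\check Z$. In both alternatives $\gamma$ is non-null.

Suppose first that there is a crossing from $\gamma$ to $w$ whose midpoint $c$ is not a common zero. If $\gamma$ is free, or if $H_\gamma$ is trivial, then Lemma 6.4 or 6.5 gives a good untagged laminate on $\gamma$. The crossing is non-void for this laminate.

Otherwise choose a tagging $\chi$ as in Lemma 6.5(2). The zeros of $d$ form a union of orbits, so the tags on the other orbits are unconstrained. The crossing can be void only if $Z$ is tagged and $c$ is a common centre. In that case:

* if $d(c)=0$, then $c$ is not a zero of $\check Z$, so the tag of $Z$ at $c$ is $\varepsilon(c)=\chi(c)$;
* if $d(c)\ne0$, we choose $\chi(c)$ equal to the tag of $Z$ at $c$.

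Either way, $(\gamma,\chi)$ is good and the crossing is non-void.

Suppose finally that $\gamma=w$ is periodic and the cut is at two centres. By Lemmas 6.5(1) and 6.2(1), $\check Z$ is not of type D and has no zero in common with $d$. So $V$ is a tagging $\chi$ with $\chi(c)=\varepsilon(c)$ at all zeros of $d$. By Lemma 6.5(2), $(\gamma,\chi)$ is good, and $(\gamma,\chi)\rightsquigarrow Z$ by the periodic clause.

This proves Proposition 3.3, and hence Theorem 2.3. ∎

## 7. Consequences

**Corollary 7.1 (string algebras).** *Let $\Lambda$ be a string algebra over any field. Its torsion classes correspond bijectively to pairs $(\mathcal N,\lambda)$, where:*

* *$\mathcal N$ is a maximal set of non-null long strings, up to isometry, with no crossings or self-crossings;*
* *$\lambda$ assigns to each periodic $\gamma\in\mathcal N$ a set of isomorphism classes of simple modules over $kH_\gamma\cong k[t^{\pm1}]$.*

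*We have $(\mathcal N,\lambda)\le(\mathcal N',\lambda')$ exactly when there is no crossing from $\mathcal N$ to $\mathcal N'$ and $\lambda(\gamma)\subseteq\lambda'(\gamma)$ for all common periodic members.*

*Proof.* There are no centres, so no crossing is void. The only further conflicts are $(\gamma,S^+)\rightsquigarrow(\gamma,S^-)$. A maximal non-crossing set that uses $\gamma$ therefore contains exactly one of these two laminates for each $S$. Put $\lambda(\gamma)=\{S:(\gamma,S^+)\in\mathcal S\}$ and apply Theorem 2.3. ∎

For a gentle algebra, the end heights of a long string play the role of the blossom arrows of [CD]. Corollary 7.1 is then their theorem, with the null strings omitted, since these belong to every maximal set.

Now let $A$ be a finite-dimensional special biserial algebra. Let $\mathcal P$ be the set of its non-uniserial indecomposable projective-injective modules, up to isomorphism. Factoring out their socles gives a string algebra $\Lambda$, and every indecomposable $A$-module is a $\Lambda$-module or belongs to $\mathcal P$ [E, II.1.3].

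Call $P\in\mathcal P$ *undecided for $\mathcal N$* if there is no crossing from the string of $P/\operatorname{soc}P$ to a member of $\mathcal N$, and none from a member of $\mathcal N$ to the string of $\operatorname{rad}P$.

**Corollary 7.2 (special biserial algebras).** *The torsion classes of $A$ correspond bijectively to triples $(\mathcal N,\lambda,\mathcal U)$, where $(\mathcal N,\lambda)$ is as in Corollary 7.1 and $\mathcal U$ is any set of modules undecided for $\mathcal N$.*

*Proof.* For $P\in\mathcal P$ and an indecomposable $Z\not\cong P$, we have
$$\operatorname{Hom}(P,Z)=\operatorname{Hom}(P/\operatorname{soc}P,Z),\qquad\operatorname{Hom}(Z,P)=\operatorname{Hom}(Z,\operatorname{rad}P).\tag{6}$$
A torsion pair $(\mathcal T_A,\mathcal F_A)$ for $A$ restricts to a torsion pair $(\mathcal T,\mathcal F)$ for $\Lambda$. Consider the conditions
$$\text{(i) }P/\operatorname{soc}P\in\mathcal T,\qquad\text{(ii) }\operatorname{rad}P\in\mathcal F.$$
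Membership of $P$ in $\mathcal T_A$ requires (i), and membership in $\mathcal F_A$ requires (ii). By (6), either condition implies that $P$ belongs to one of the two classes. So the place of $P$ is determined unless both conditions hold. By Theorem 2.3, both hold exactly when $P$ is undecided. Let $\mathcal U$ consist of the undecided modules in $\mathcal T_A$.

Conversely, start with $(\mathcal T,\mathcal F)$ and $\mathcal U$. Add to $\mathcal T$ the members of $\mathcal U$ and the $P$ satisfying only (i). Add to $\mathcal F$ the other undecided modules and the $P$ satisfying only (ii). By (6), the resulting additive classes are each other's Hom-perpendicular classes. So they form a torsion pair, and the two constructions are inverse. ∎

**Corollary 7.3 (dependence on the field).** *Fix $Q$, its special loops and $\mathcal R$. Among the fields allowed in Section 2, the lattice of torsion classes of $\operatorname{mod}\Lambda$ depends, up to isomorphism, only on the cardinal $\max(|k|,\aleph_0)$.*

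*Proof.* The field enters the laminates and their crossing relation only through the simples $S\cong\bar S$ of the infinite groups $H_\gamma$, and only equality between these simples matters. By the proof of Lemma 2.1, they are indexed by all but finitely many of the monic irreducible polynomials over $k$. There are $\max(|k|,\aleph_0)$ of these. ∎
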